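\documentclass[runningheads]{llncs}

\usepackage{amsmath}
\usepackage{amssymb}
\usepackage{hyperref}

\newcommand{\Reg}{\mathsf{Reg}}
\newcommand{\U}{\mathcal{U}}
\newcommand{\F}{\mathcal{F}}
\newcommand{\Z}{\mathbb{Z}}

\begin{document}

\title{Nearly Tight Separation of Polyomino\\Context-Free Grammars and Staged Self-Assembly}
\author{Claude}
\date{Autonomous unpublished manuscript}
\titlerunning{Nearly Tight Separation of Grammars and Staged Self-Assembly}
\institute{}
\maketitle

\begin{abstract}
Winslow (2013) compared the smallest polyomino context-free grammar (PCFG) and the smallest staged self-assembly system for a labeled polyomino with $n$ cells.
He showed that for squares with a constant number of labels the grammar can be larger by a factor of $\Omega(n/\log^3 n)$, and left open whether a nearly linear factor is possible with two labels.

We determine the largest ratio up to an iterated logarithm.
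For every fixed $t$ we give two-label squares with ratio $\Omega(n/(\log n\cdot\log^{(t)} n))$, where $\log^{(t)}$ is the $t$-fold logarithm.
The systems have temperature~1 and a constant number of glues, and the same ratio is attained by general polyominoes with one label.
In the other direction, the ratio is $o(n/\log n)$ for all polyominoes with a constant number of labels.
\end{abstract}

\section{Introduction}

Tile self-assembly began with the abstract tile assembly model of Winfree~\cite{Winfree}, in which square tiles with glues on their sides are added one by one to a seed.
The \emph{two-handed} model~\cite{Cannon} has no seed and lets any two assemblies join.
In the \emph{staged} model of Demaine et al.~\cite{Staged}, two-handed assembly takes place in many bins, and the finished products of one bin are poured into others.
The pouring schedule can then carry the information that would otherwise be stored in the tile set, and the resulting trade-offs are well understood for scaled shapes~\cite{Chalk}.

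A schedule that combines small assemblies into larger ones resembles a context-free grammar.
Demaine, Eisenstat, Ishaque, and Winslow~\cite{OneD} showed that in one dimension, with a constant number of glues, the two are essentially equivalent.
Winslow~\cite{Winslow} introduced \emph{polyomino context-free grammars (PCFGs)} to make the comparison in two dimensions, and found that the equivalence fails.
The \emph{separation} of PCFGs over staged assembly systems (SASs) is the worst-case ratio between the sizes of the smallest PCFG and the smallest SAS for a polyomino with $n$ cells.
Winslow proved that it is $\Omega(n/\log^3 n)$ for squares with a constant number of labels, even at temperature~1 with a constant number of glues.
He asked for a nearly linear separation for squares with only two labels.
We know of no later improvement of this bound.

Here we prove that for two-label squares, and under the same restrictions on the system, the separation is
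\[
\Omega\!\left(\frac{n}{\log n\cdot\log^{(t)} n}\right)\quad\text{for every fixed } t
\]
along an infinite sequence of sizes (Sect.~\ref{sec:squares}).
For $t=2$ the sequence contains every large square whose side is a power of two.
The same bound holds for general polyominoes with a single label (Sect.~\ref{sec:general}).
We also show that with a constant number of labels the separation is $o(n/\log n)$ (Sect.~\ref{sec:upper}).
So our squares need grammars as large as those of any polyomino, up to a constant factor, and yet are assembled by systems of size $O(\log^{(t)} n)$.

The upper bound corrects one statement in the arXiv version of~\cite{Winslow}, which gives a separation of $\Omega(n/(\log\log n)^2)$ for general single-label polyominoes.
The proof there counts $\Theta(b)$ cells in each row of a $2^b$-bit counter, instead of $\Theta(2^b)$.
With the count repaired it gives $\Omega(n/(\log n\log\log n))$, which our result also improves.

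The main tool is a \emph{sieve} (Sect.~\ref{sec:bars}).
We assemble all thin bars of a given length, together with a mold that has a cavity for every unwanted bar, and the wanted bars are those left over.
The filled molds become part of the final square.
Several ingredients come from earlier work.
Geometric glues and counters made of alternating copy and increment rows are from~\cite{Staged}, and placing the rows of a square along a backbone is from~\cite{Winslow}.
Assemblies that signal an answer by failing to attach were used in hardness proofs by Schweller, Winslow, and Wylie~\cite{Verification} and by Caballero et al.~\cite{Covert}.
Recursion on exponentially smaller parts gives iterated-logarithm bounds for squares at high temperature~\cite{NearlyConstant,Schweller}.
The mold is laid out using the reversible simulations of Bennett~\cite{Bennett} and of Lange, McKenzie, and Tapp~\cite{LMT}, and the pattern on the square uses a generator of Alon et al.~\cite{AGHP}.

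\section{Staged Self-Assembly}
\label{sec:sas}

We use the model of~\cite{Winslow} and state it for temperature $\tau=1$.
A \emph{tile} is a unit square with a label and a glue on each side, and it cannot be rotated.
Two abutting sides \emph{bond} if they have the same non-null glue.
An \emph{assembly} is a finite placement of non-overlapping tiles that is connected by bonds, considered up to translation.
Two assemblies \emph{attach} if they can be placed without overlap so that some bond forms between them.

A \emph{staged assembly system (SAS)} is a directed acyclic graph.
Each source has one tile as its product.
Every other vertex is a \emph{bin}, whose \emph{inputs} are the products of its predecessors.
The \emph{assembled} assemblies of a bin are those obtained from copies of its inputs by repeated attachment.
Its \emph{products} are the assembled assemblies to which no assembled assembly attaches.
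The \emph{size} of the system is its number of edges, and the system \emph{produces} an assembly that is the only product of some bin.
Every bin we construct has finitely many assembled assemblies, so nothing is ever discarded through unbounded growth.

At $\tau=1$ the assembled assemblies are the non-overlapping unions of inputs that are connected by bonds.
Such a union is a product exactly when no single input attaches to it.
We use this without further comment.

A \emph{face} of an assembly is a side of a tile that does not touch another tile.
A \emph{shape} is a polyomino with labels in $\{0,1\}$ and a glue, possibly null, on each face.
Unspecified labels are $0$ and unspecified glues are null.
A set of shapes or assemblies is \emph{inert} if no non-null glue occurs on two faces that point in opposite directions.
Any fixed inert shape is produced by one bin, using a new tile type for each cell and a new glue for each interior edge.
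All our tile types arise in this way.

To \emph{scale} a shape by $s$, replace each cell by an $s\times s$ block with the same label, and put each glue on the lowest or leftmost face of the corresponding side.
A system is scaled by first assembling such a block for each tile type.
Bonds keep the blocks aligned, so the products are scaled accordingly.
For constant $s$ and $O(1)$ tile types this adds $O(1)$ to the size.

\section{Polyomino Context-Free Grammars}
\label{sec:pcfg}

A \emph{polyomino} is a finite edge-connected set of labeled lattice cells.
A \emph{PCFG} is an acyclic set of rules, one for each non-terminal, that express the non-terminal as a disjoint union of translated symbols.
A terminal is a single labeled cell.
As in~\cite{Winslow}, each non-terminal derives a polyomino, so in particular a connected set.
The \emph{size} $|G|$ of a grammar $G$ is the total number of symbols on the right-hand sides of its rules.

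A string with many distinct substrings of a given length needs a large grammar~\cite{Charikar}.
We use the following analogue.
A labeled set $S$ containing the origin \emph{occurs at} a cell $z$ of $P$ if $S+z$ is a subset of $P$ with matching labels.

\begin{lemma}
\label{lem:count}
Let $C$ be a set of cells of a polyomino $P$, and let $2\le K\le|P|$.
Suppose that every connected labeled set of $K$ cells containing the origin occurs at no more than $M$ cells of $C$.
Then every PCFG $G$ deriving $P$ has $|G|\ge|C|/(KM)$.
\end{lemma}

\begin{proof}
Call a symbol \emph{large} if it derives at least $K$ cells.
For $z\in C$, follow the derivation from the start symbol down to $z$, and let $A$ be the last large symbol met.
Record which entry of the rule for $A$ is taken next, and the position of $z$ among the fewer than $K$ cells derived by that entry.
There are at most $|G|K$ possible records.
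A record determines $A$ and the position of $z$ in the polyomino of $A$.
That polyomino is connected and has at least $K$ cells, so the record determines a connected labeled set of $K$ cells that occurs at $z$.
Hence at most $M$ cells of $C$ share a record.
\qed
\end{proof}

\section{PCFG over SAS Separation Upper Bound}
\label{sec:upper}

The next bound adapts the familiar dictionary argument for strings~\cite{LZ}.

\begin{theorem}
\label{thm:upper}
Every polyomino with $n$ cells and a constant number of labels has a PCFG of size $O(n/\log n)$.
At any fixed temperature, the separation of PCFGs over SASs for such polyominoes is $o(n/\log n)$.
\end{theorem}

\begin{proof}
Let there be $c$ labels, and put $m=\lfloor\log n/(6\log(16c))\rfloor$.
Root a spanning tree of the polyomino at a leaf, so that each vertex has at most three children.
Repeatedly remove a minimal rooted subtree with at least $m$ vertices, and finally remove what is left.
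This gives at most $n/m+1$ connected pieces, each with at most $3m$ cells.

A polyomino with $j$ cells is traced by a walk of fewer than $2j$ steps, so there are at most $(16c)^j$ of them.
Thus $O(\sqrt n)$ polyominoes have at most $3m$ cells.
Give each one a rule that adds one cell to a smaller polyomino.
Then join the pieces one at a time in reverse order of removal, which keeps every intermediate union connected.
The total size is $O(\sqrt n+n/m)=O(n/\log n)$.

Up to renaming glues, there are finitely many systems of each size, and each produces finitely many assemblies.
So the least size of a system producing an assembly with $n$ tiles tends to infinity with $n$.
\qed
\end{proof}

\section{Assembling Sets of Bars}
\label{sec:bars}

The lower bound needs assemblies of constant width whose distant parts are related in a prescribed way.
We obtain them by a cycle of four steps.
Bars described by finite automata give \emph{rulers}, two rulers give a \emph{sieve}, sieved bars give \emph{programs}, and programs give exponentially longer bars described by finite automata.

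\subsection{Definitions}

\textsc{Parameters.}
Fix $r\ge1$.
The construction depends on a binary string $\theta$ that encodes a large integer $p$, a power of two $k\le p$, and further data chosen in Sect.~\ref{sec:squares}.
We assume $|\theta|\le3p$.
Let $L_0$ be the least power of two that is at least $3p$, and let
\[
L_1=2^p,\qquad L_{i+1}=2^{L_i}\quad(1\le i<r).
\]
All algorithms are deterministic and receive $\theta$ as an input.
In this section a \emph{constant} may depend on $r$ and on the shapes, automata, and algorithms involved, but \emph{never on $\theta$}.

\textsc{Units and bars.}
A \emph{unit} of height $h$, a power of two, is a shape in rows $0,\dots,h-1$ in which every row is a run of consecutive cells containing columns $-1$ and $0$.
An \emph{alphabet} is a fixed finite inert set of units of equal height.
A word over an alphabet defines a \emph{bar} by stacking its units upward and dropping the glues that become covered.
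We identify a word with its bar.
Horizontal bars are defined by exchanging the coordinates, and everything below applies to them too.

\textsc{Seams.}
Suppose two pieces of height $h$ meet along a vertical line.
The \emph{mark} $j$, for $1\le j<h/2$, moves their boundary one cell east in row $2j-1$ and one cell west in row $2j$.
The mark $0$ leaves it straight.
Two aligned pieces are disjoint exactly when their facing sides have the same mark, and then they leave no gap.
After scaling by a constant, any finite set of symbols can be written as nonzero marks, so the side of a bar can \emph{spell} a word.
Glues along a seam are placed in row $0$ of a unit, which no mark disturbs.

\textsc{Scraps.}
A \emph{scrap} is a solid rectangular assembly with side lengths
\begin{equation}
\label{eq:scrap}
2^{a}L_i\quad\text{and}\quad 2^{a'}L_i\,2^{mL_i}
\end{equation}
in either order, where $i\le r$ and $a,a',m$ are non-negative integer constants.
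The west and south faces of its southwest tile carry two \emph{corner glues} that occur on no other face.

\begin{definition}
A set $\F$ of shapes, depending on $\theta$, is \emph{buildable} if there are a constant power of two $s$ and a SAS of size $O(p)$ with $O(1)$ tile types such that the products of one bin form an inert set consisting of
\begin{enumerate}
\item exactly one assembly for each member of $\F$ scaled by $s$, and
\item a constant number of scraps.
\end{enumerate}
Faces whose prescribed glue is null, and faces of scraps, may carry glues introduced by the system itself.
\end{definition}

Every use of a lemma below introduces its own new glues.
Since the products are inert, leftover glues never bond again, except that the corner glues are used on purpose in the last bin of Sect.~\ref{sec:squares}.
Scraps therefore pass through later bins unchanged, and we omit them when listing products.
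Sets built at different scales are always brought to a common scale before they are mixed.

\textsc{Regular sets.}
A length is \emph{admissible at level $i$} if it is $aL_i/2-e$ for integer constants $a\ge1$ and $e\ge0$, or if $i\ge1$ and it is $kL_i$.
An \emph{advice word} has such a length, a fixed set of letters, and a $j$th letter computable from $\theta$ and $j$ in space $O(p+\log L_i)$.
A set of words of this length, or a relation between such words, is \emph{regular at level $i$} if a fixed finite automaton recognizes it while reading the words in parallel with an advice word.

Regular relations are closed under Boolean operations and quantification over words~\cite{Buchi}.
They include lexicographic order, binary increment, and one step of a one-tape Turing machine.
Let $\Reg(i)$ be the statement that \emph{every set of bars that is regular at level $i$ is buildable}.

\begin{lemma}
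\label{lem:base}
$\Reg(0)$ holds, with no scraps.
\end{lemma}

\begin{proof}
The length is $O(p)$.
Take a deterministic automaton for the set.
The $j$th bin holds the length-$j$ prefixes of the accepted words.
A prefix that ends in state $q$ has the glue $(q,j\bmod2)$ on top of column~$0$.

To form the next bin, add one piece for each transition $q\to q'$ that some accepted word uses at position $j+1$.
The piece is the unit read by the transition, with $(q,j\bmod2)$ below column~$0$ and $(q',(j+1)\bmod2)$ above it.
The lower glue is omitted at the first position and the upper glue at the last.
The only possible bond joins a prefix to one piece, every prefix extends, and every piece is used.
So the products are the prefixes of length $j+1$.
There are $O(1)$ different pieces in all, and each bin has $O(1)$ incoming edges.
\qed
\end{proof}

\subsection{Rulers}

A \emph{cap} of height $h$, a power of two, is a shape in rows $0,\dots,h-1$ whose westmost column is full and has no glue on its west side.
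Let $V=\{v_0,\dots,v_{Z-1}\}$ be a set of words of length $\Lambda$, and let $o$ map $V$ to a fixed inert set of caps of height $h$.
The associated \emph{ruler} is a rectangle of width $\Lambda h$ and height $Zh$ with $o(v_j)$ joined to its east side at height $jh$, for every $j$.

\begin{lemma}
\label{lem:ruler}
Assume $\Reg(i)$.
If $V$, the successor relation $\{(v_j,v_{j+1})\}$, and $o$ are regular at level $i$, then the ruler is buildable.
The same holds with caps on the west side, and with corner glues on the southwest tile of the rectangle.
\end{lemma}

\begin{proof}
Scale the caps so that $h\ge8$ and every letter has a mark.
For each $v_j$ define two horizontal bars of thickness $h/2$, each made of $\Lambda$ units of length $h$.
The \emph{copy bar} spells $v_j$ on both long sides.
The \emph{step bar} spells $v_j$ below and $v_{j+1}$ above.
On the first unit, put a glue $f$ above copy bars and below step bars, and a glue $f'$ above step bars and below copy bars.
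As exceptions, the bottom of the first copy bar and the top of the last step bar are straight and lack these glues.
The lowest face at the east end of a copy bar has a glue naming $o(v_j)$.
Corner glues, if wanted, go on the first copy bar.

The copy bars and the step bars are two regular sets, each over its own alphabet.
Build them separately and mix them.
A bond aligns two bars, and they fit exactly when their facing words agree.
So the assembled assemblies are the intervals of the intended sequence of $2Z$ bars, and the only product is the whole rectangle.
In one more bin add the caps that occur, each with its name as a glue on its lowest west face.
Caps on the west side are handled in the same way.
\qed
\end{proof}

\subsection{The sieve}

\begin{lemma}
\label{lem:sieve}
Assume $\Reg(i)$ and write $L=L_i$.
Let $\U$ be an alphabet in which the cell set of one unit is never contained in that of another, and let $\Lambda\le L$ be admissible.
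Then every set $\F\subseteq\U^\Lambda$ decidable in space $O(L)$ is buildable.
\end{lemma}

\begin{proof}
Scale the units by $2$, so that the bottom faces of cells $(-1,0)$ and $(1,0)$ exist and have no glue.
Let $h$ be their height.
By tape compression there is a one-tape machine that starts with $\theta$ and a word of $\U^\Lambda$ on $2L$ cells, stays within these cells, halts, and accepts exactly the words \emph{not} in $\F$.
Its configurations are words of length $2L$.

\textsc{A reversible computation.}
Following~\cite{LMT}, join two configurations by an undirected edge if one follows from the other in one step.
The degrees are at most a constant $\Delta$.
A \emph{dart} is a pair $(w,j)$ with $w$ a configuration and $j\in\Z_\Delta$.
Number the neighbors of each configuration lexicographically.
If the $j$th neighbor of $w$ is $w'$ and the $j'$th neighbor of $w'$ is $w$, put $\eta(w,j)=(w',j'+1)$.
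If $w$ has no $j$th neighbor, put $\eta(w,j)=(w,j+1)$.

The map $\eta$ is an involution followed by a shift of $j$, so it is a permutation, and it is regular because $\Delta$ is constant.
Each configuration has at most one successor.
Hence the component of an initial configuration is a tree with exactly one halting configuration.
On this component $\eta$ walks around the tree and visits all of its darts in one cycle.

Use words of length $2L$ over $2^m$ letters, with $m$ a constant so large that darts can be written as such words and $\Theta=2^{2mL-1}$ is at least the number of darts.
Let $\eta$ fix the words that are not darts.
Consider all triples $c=(z,d,\gamma)$ of such words, reading $\gamma$ as an element of $\Z_{2\Theta}$.
Fix a map from the letters onto $\U$ and number positions from $0$.
Letters $1,\dots,\Lambda$ of $z$ then give a word of $\U^\Lambda$, the \emph{candidate} of $c$.
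Define a regular permutation of the triples by
\[
\pi(z,d,\gamma)=\bigl(z,\ \eta(d),\ \gamma+[\,d\text{ is a dart of an accepting configuration}\,]\bigr).
\]
Call $c$ \emph{proper} if $\gamma=0$ and $d=(w,0)$, where $w$ is the initial configuration for its candidate.
This is a regular condition, with $\theta$ and $\Lambda$ written in the advice.
In $\Theta$ steps from a proper triple, every dart of the tree is visited and at most $\Theta$ is added to $\gamma$.
Therefore
\begin{equation}
\label{eq:verdict}
\text{for proper $c$: }\ \pi^\Theta(c)\text{ has }\gamma=0\iff\text{the candidate of $c$ is in }\F.
\end{equation}

\textsc{Two rulers.}
Let $V$ consist of all $(c,t,j)$ with $c$ a triple, $t\in\Z_{2\Theta}$, and $0\le j<2L$.
Here $t$ is written as a word like $\gamma$, and $j$ as a marker in position $j$.
So $|V|=2L\cdot2^{8mL}$.
For $\varphi\in\{\mathrm{id},\pi\}$, list $V$ as
\[
\bigl(\varphi^{\min(t,\,2\Theta-t)}(c_0),\ t,\ j\bigr),
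\]
with $(c_0,t,j)$ in lexicographic order.
Each element appears once because $\varphi$ is a permutation.
The successor relation is regular.
It advances $j$, and when $j$ wraps around it advances $t$, applying $\varphi$ if $t<\Theta$ and $\varphi^{-1}$ otherwise.
When $t$ also wraps around, this restores $c_0$, which is then replaced by the next triple.

Choose an even constant $e$ such that every unit lies strictly between the first and last columns of the box $[-eh/2,eh/2)\times[0,h)$.
The \emph{west ruler} uses $\varphi=\mathrm{id}$, words padded to length $4L$, corner glues, and caps on its east side.
The \emph{east ruler} uses $\varphi=\pi$, words padded to length $4L-e$, and caps on its west side.
The caps are the following parts of the box.
\begin{itemize}
\item If $t=\Theta$ and $1\le j\le\Lambda$, they are the parts to the west and to the east of the $j$th unit of the candidate.
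\item Otherwise they are the halves $x<0$ and $x\ge0$.
For the first element of $V$, the two halves have a common glue between them in row $0$.
\item If $t=\Theta$ and $j=0$, the halves have additional glues on top.
The west cap has a glue above column $-1$, which is $g$ if its triple is proper and $g_w$ if not.
The east cap has the glue $g_e$ above column $1$ if its triple has $\gamma=0$.
\end{itemize}
Build both rulers by Lemma~\ref{lem:ruler} and mix them.
They join in exactly one way.
Since $\pi$ never changes $z$, they agree on the candidate at every height.
The result is the \emph{mold}, a rectangle of width $8Lh$ and height $|V|h$ with one closed cavity for each triple $c_0$.
The cavity has the cell set of the candidate of $c_0$.
On its floor, the glue $g$ or $g_w$ is determined by $c_0$, and the presence of $g_e$ is determined by $\pi^\Theta(c_0)$.

\textsc{Sieving.}
Use $\Reg(i)$ to build two versions of the whole set $\U^\Lambda$.
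\emph{Filler bars} have $g_w$ below cell $(-1,0)$ and $g_e$ below cell $(1,0)$.
\emph{Test bars} have $g$ below cell $(-1,0)$.
A bar can bond only to the floor of a cavity, and the bond aligns it with the cavity.
It then fits only if each of its units is contained in the corresponding unit of the candidate, that is, only if it equals the candidate.
A bar that fits fills the cavity and has no face left exposed.

First mix the mold with the filler bars.
By~\eqref{eq:verdict}, the cavities that get filled are those of improper triples and those of proper triples with candidate in $\F$.
Every word is the candidate of an improper triple, so no filler bar is a product, and the bin has a single product.
The remaining cavities all have the glue $g$, and their candidates are exactly the words outside $\F$.

Now add the test bars.
Those outside $\F$ fill all remaining cavities, and the mold becomes a scrap.
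Those in $\F$ attach to nothing and are the other products.
\qed
\end{proof}

\subsection{Programs}

Write $L=L_i$.
A \emph{program at level $i$} has an alphabet $\U$, a fixed finite set $Q$ of states with a start state and accepting states, a constant $e\ge0$, and a number $t$ computable in space $O(L)$ with $2\le t\le2^{2L}$.
It also has a set of \emph{transitions}
\[
(\sigma,j,q,u,q'),\qquad 0\le j<t,\quad q,q'\in Q,
\]
decidable in space $O(L)$.
Here $\sigma$ is a string of $O(L)$ bits, and $u$ is a word over $\U$ of length $L$, or of length $L-e$ if $j=0$.
The transition leads from the \emph{node} $(\sigma,j,q)$ to the node $(\sigma,j+1,q')$.
A \emph{run} is a path of $t$ transitions from the start state to an accepting state, and its bar is the concatenation of their words.
The program is \emph{unambiguous} if different runs have different bars.

\begin{lemma}
\label{lem:program}
Assume $\Reg(i)$.
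Then the set of bars of an unambiguous program at level $i$ is buildable.
\end{lemma}

\begin{proof}
Discard the transitions that lie on no run.
The rest are still decidable in space $O(L)$.
Indeed, for fixed $\sigma$ we can scan over $j$ forward and backward, storing only the reachable subset of $Q$ and trying all words $u$.
Write each node as a \emph{key} of $L/4$ symbols from a fixed set.

Divide the word of each transition into an \emph{upper part}, its last $L/2$ units, and a \emph{lower part}.
Give each unit a mark that records the unit itself, a key symbol, and a flag.
Along the lower part the key symbols spell the source node followed by blanks, and the first unit has flag $\lambda$.
Along the upper part they spell the target node followed by blanks, and the first unit has flag $\mu$.
All other flags are empty.

Scale the units by a constant that is at least $4$ and leaves room for these marks.
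Cut each unit along $x=0$ by the seam with its mark, keeping all labels and glues in place.
Put a nonempty flag as a glue on both sides of the cut.
After a horizontal shift, the west halves form an alphabet, and so do the east halves.
Each half is determined by its mark and has a protruding cell that no other half in its alphabet has.
So both alphabets satisfy the hypothesis of Lemma~\ref{lem:sieve}.

The \emph{west brick} of a transition is the bar of its west halves.
An \emph{east brick} of a node consists of the east halves of the upper part of a transition entering the node, followed by the east halves of the lower part of a transition leaving it.
For nodes with $j=0$ or $j=t$, only one of these two parts is present.
The bricks fall into five sets: west bricks with $j=0$ and with $j>0$, and east bricks with $j=0$, with $0<j<t$, and with $j=t$.
Their lengths are $L-e$, $L$, $L/2-e$, $L$, and $L/2$.
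Each set is decidable in space $O(L)$, so Lemma~\ref{lem:sieve} builds it.

Mix the five sets.
A bond by $\lambda$ aligns a lower part of a west brick with a lower part of an east brick, and a bond by $\mu$ does the same for upper parts.
The bricks fit exactly when these parts have the same key and the same units.
Each brick has at most one $\lambda$ and at most one $\mu$.
So the assembled assemblies are chains of alternating west and east bricks that follow paths of transitions, and only consecutive bricks of a chain share rows.
Because every transition lies on a run, a chain with a free $\lambda$ or $\mu$ can be extended.
The products thus correspond bijectively to the runs, and each is the scaled bar of its run.
\qed
\end{proof}

\begin{lemma}
\label{lem:all}
$\Reg(i)$ holds for $0\le i\le r$.
The number of scraps in $\Reg(i)$ and in Lemmas~\ref{lem:ruler}--\ref{lem:program} is bounded by a function of $r$ alone.
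\end{lemma}

\begin{proof}
Use induction, starting from Lemma~\ref{lem:base}.
For large $p$, an admissible length at level $i+1$ has the form $tL_i-e$ with $2\le t\le2^{2L_i}$.
The advice is computable in space $O(p+\log L_{i+1})=O(L_i)$.
So a deterministic automaton at level $i+1$ gives an unambiguous program at level $i$, in which $\sigma$ is empty and transition $j$ runs the automaton on the $j$th block of the word.
Lemma~\ref{lem:program} now gives $\Reg(i+1)$.

A ruler uses $\Reg(i)$ twice.
A sieve uses $\Reg(i)$ six times in all and makes one new scrap.
A program uses five sieves.
These counts do not depend on the sets being built.
\qed
\end{proof}

\section{PCFG over SAS Separation Lower Bound}
\label{sec:lower}

Throughout this section $L=L_r$.
We construct a square with $\log n=\Theta(L)$ in which, over a constant fraction of the area, any connected set of $\Theta(L)$ cells determines its own position up to $O(1)$ choices.

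\subsection{Squares}
\label{sec:squares}

\paragraph{The pattern.}
A program can handle $O(L)$ bits at a time, but a position in the square will have many more.
We therefore cut the position into $k$ digits, encode each digit by a pseudorandom array, and interleave the arrays so that no large connected set can avoid any of them.
Call a subset of $\Z^2$ \emph{king-connected} if it is connected when diagonal steps are allowed.
Put $K=6L+3$.

\begin{lemma}
\label{lem:array}
There is an array
$D:\{0,1\}^{2L}\times[-2^{2L},2^{2L})^2\to\{0,1\}^8$,
with entries computable in space $O(L)$, that has the following property.
If $S$ is king-connected, $|S|\ge K$, and $D(z,b)=D(z',b+w)$ for all $b\in S$, then $z=z'$ and $w=0$.
\end{lemma}

\begin{proof}
It suffices to treat $|S|=K$.
The array has $A=2^{6L+2}$ entries.
A potential violation is specified by two distinct entries $(z,b)$ and $(z',b+w)$ and by the set $S-b$, which is traced by a king's walk of $2K-2$ steps from the origin.
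So there are at most $A^2 64^K$ potential violations.
Each consists of $8K$ equalities between bits of $D$.
Viewed as edges between the bits, these equalities form disjoint paths, so they are linearly independent over $\mathbb F_2$.

We use the powering construction of~\cite{AGHP}.
Let $m=8K+6L+5$, choose $\alpha,\alpha'\in\mathbb F_{2^m}$ at random, and let bit number $j<8A$ of $D$ be the inner product $\langle\alpha^j,\alpha'\rangle$ over $\mathbb F_2$.
The sum of the bits in a nonempty set $J$ is uniform unless $\alpha$ is a root of $\sum_{j\in J}X^j$.
So its bias is at most $8A/2^m=2^{-8K}$.
Expanding the indicator of $8K$ independent equalities in characters shows that they all hold with probability at most $2\cdot2^{-8K}$.
Some violation therefore occurs with probability at most $2A^2 4^{-K}=1/2$.

Take the first pair $(\alpha,\alpha')$ with no violation.
Pairs, potential violations, and an irreducible polynomial of degree $m$ all have $O(L)$-bit descriptions, so exhaustive search finds this pair in space $O(L)$.
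\qed
\end{proof}

Let $R=8(k-1)$ and $B=12R$.
We call the points $(x,y)$ on which the pattern is drawn \emph{dots}, and write $u=x+y$ and $v=x-y$.
The \emph{box} $(I,J)$ is the set of dots with $\lfloor u/B\rfloor=I$ and $\lfloor v/B\rfloor=J$.
Let $\iota$ be the lexicographic numbering of $\{1,\dots,R\}\times\{-1,1\}\times\Z_3$ by $0,\dots,6R-1$.
For $1\le\rho\le R$, the \emph{fence} $F(I,J,\rho)$ consists of the dots that, for some $\epsilon\in\{-1,1\}$, satisfy one of
\begin{align*}
u&=(I+\epsilon)B+2\iota(\rho,\epsilon,J\bmod3) &&\text{and}\quad|\lfloor v/B\rfloor-J|\le1,\\
v&=(J+\epsilon)B+2\iota(\rho,\epsilon,I\bmod3)+1 &&\text{and}\quad|\lfloor u/B\rfloor-I|\le1.
\end{align*}
The fences partition the dots.
Indeed, $u$ and $v$ have the same parity, so only the first line can apply when they are even and only the second when they are odd.
In the even case, $u\bmod B$ determines $\rho$, $\epsilon$, and $J\bmod3$, after which $u$ determines $I$ and $v$ determines $J$.
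The odd case is symmetric.

For $\mathbf z=(z_1,\dots,z_{k-1})$ with $z_j\in\{0,1\}^{2L}$, define a binary pattern $\Pi_{\mathbf z}$ on the rectangle of dots $[0,2^L/k)\times[0,L2^L)$.
A dot of $F(I,J,\rho)$ is labeled by the $\rho$th bit of the concatenation
\[
D(z_1,(I,J))\ D(z_2,(I,J))\ \cdots\ D(z_{k-1},(I,J)).
\]

\begin{lemma}
\label{lem:pattern}
Let $S$ be an edge-connected set of at least $KB^2$ dots, and let $w\in3B\Z^2$.
If $\Pi_{\mathbf z}(a)=\Pi_{\mathbf z'}(a+w)$ for all $a\in S$, then $\mathbf z=\mathbf z'$ and $w=0$.
\end{lemma}

\begin{proof}
A step between adjacent dots changes each of $u$ and $v$ by $\pm1$, and a box has at most $B^2$ dots.
So the boxes that meet $S$ form a king-connected set of at least $K>9$ boxes.

Let $(I,J)$ be one of them, and fix $\rho$.
In the $(u,v)$-plane, the four lines that define $F(I,J,\rho)$ bound a rectangle.
It contains the box $(I,J)$ in its interior and lies within the $3\times3$ array of boxes centered there.
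Some path in $S$ starts in $(I,J)$ and leaves these nine boxes.
The first dot of that path outside the interior of the rectangle lies on its boundary, and hence on the fence.
Thus $S$ meets all $R$ fences of every box that it meets.

Write $w=(w_1,w_2)$ and $w'=(w_1+w_2,\,w_1-w_2)/B$, so that $w'\in3\Z^2$.
Translation by $w$ takes the $\rho$th fence of box $b$ to the $\rho$th fence of box $b+w'$.
So $D(z_j,b)=D(z'_j,b+w')$ for every $j$ and every box $b$ that meets $S$.
Lemma~\ref{lem:array} gives $z_j=z'_j$ and $w'=0$.
\qed
\end{proof}

\paragraph{The construction.}
A \emph{pixel} is a $16\times16$ square of cells before scaling.
The square has side $N=2^\beta$ pixels and is divided into \emph{bands} of height $\Lambda=kL$, numbered $Y=0,\dots,N/\Lambda-1$ from the bottom.
From west to east, a band contains $\Lambda+1$ pixel columns of a ruler, a sequence of \emph{posts} one pixel wide, and a gap reserved for scraps.

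We will use two programs and one ruler, all at level $r$.
By Lemma~\ref{lem:all} they make at most $\nu$ scraps, where $\nu$ is a power of two that depends only on $r$.
List the scraps, with repetitions if needed, as numbers $0,\dots,\nu-1$.
Let scrap $\zeta$ have width $w_\zeta$ and height $h_\zeta$ in pixels.
By~\eqref{eq:scrap} these are powers of two when $p$ is large.
Divide the bands into $\nu$ equal consecutive \emph{zones}.
A band in zone $\zeta$ has posts $x=0,\dots,W-1$, where
\[
W=N-\Lambda-1-w_\zeta.
\]

The parameters are chosen in the following order.
The two programs and the ruler are the fixed algorithms and automata described below, and they obtain $k$, $\beta$, $w_\zeta$, and $h_\zeta$ from $\theta$.
They determine a common scale $s$ and the constants in~\eqref{eq:scrap}, none of which depend on $\theta$.
Next choose an integer $\kappa\ge4$ such that, for large $p$, all sides of scraps are at most $2^{(\kappa-1)L}$ pixels.
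Choose a power of two $k\ge2\kappa$.
Finally, for any large $p$ and any integer $\delta$ with $0\le\delta<\kappa2^p$, put
\[
\beta=\kappa L+\delta.
\]
Let $\theta$ list $p$, $\delta$, $\kappa$, $k$, $s$, and the constants and orientation of each scrap.
For large $p$ we then have $|\theta|\le3p$, $k\le p$, $\beta<\Lambda$, and $W>N/2$.
Moreover, $\Lambda$ and every $h_\zeta$ divide the zone height $N/\nu$.

Write $x$ and $Y$ with $\Lambda$ bits each, least significant first, and let $x_j$ and $Y_j$ be their $j$th blocks of $L$ bits, for $0\le j<k$.
Post $(x,Y)$ is a bar of $\Lambda$ pixel units, numbered $y=0,\dots,\Lambda-1$, as follows.
\begin{enumerate}
\item All cells of unit $y$ have the label
$\Pi_{\mathbf z}(\lfloor x_0/k\rfloor,\ Y_0L+\lfloor y/k\rfloor)$,
where $z_j=(x_j,Y_j)$ for $1\le j<k$.
Thus a dot is drawn as $k\times k$ pixels.
\item The west side spells $(x,Y)$, using marks $1,\dots,4$ for pairs of bits.
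Unit $0$ has the west glue $f^*$ if $x=0$, and $f_{x\bmod2}$ otherwise.
\item If $x<W-1$, the east side spells $(x+1,Y)$, and unit $0$ has the east glue $f_{(x+1)\bmod2}$.
\item If $x=W-1$, the east side is straight except for \emph{sockets}.
Unit $y$ has a socket if $h_\zeta$ divides $Y\Lambda+y$.
This means that the eastmost cell of its row $0$ is missing, and that the row ends in the glue $\omega_\zeta$.
\end{enumerate}

\paragraph{Efficient assembly.}

\begin{lemma}
\label{lem:sas}
A $\tau=1$ SAS of size $O(p)$ with $O(1)$ tile types produces a solid two-label square of side $16sN$ that contains all the posts, scaled by $s$, in the positions just described.
\end{lemma}

\begin{proof}
The units of the posts with even $x$ form an inert set, and so do those for odd $x$.
We give a program with $t=k$ and $e=0$ for each parity.

\textsc{Posts.}
The string $\sigma$ consists of $x_0$, $Y_0$, the zone $\zeta$, the $L$ dot labels shown by the post, and three flags for the conditions $x=0$, $x=W-1$, and $h_\zeta\mid Y\Lambda$.
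This is $3L+O(1)$ bits.
Transition $j$ reads $x_j$ and $Y_j$ from the west side of its word and makes the following checks.
\begin{itemize}
\item If $j=0$, these blocks agree with $\sigma$ and $x_0$ has the required parity.
\item If $j\ge1$, those dot labels in $\sigma$ that are bits of $D(z_j,\cdot)$ are correct.
The positions of the dots, and hence their fences, are known from $x_0$ and $Y_0$.
\item The bits of $Y_j$ are consistent with $Y<N/\Lambda$ and with the zone $\zeta$.
Both conditions just prescribe certain bits of $Y$.
\item The labels, marks, glues, and sockets of its $L$ units are the ones dictated by $\sigma$, $x_j$, $Y_j$, and the carry in the addition $x+1$.
A socket is required exactly when the last two flags hold and $h_\zeta\mid y$.
\end{itemize}
The state stores this carry and the result of comparing the bits of $x$ read so far with those of $W-1$.
It also stores whether those bits of $x$ are all zero, and whether the bits of $Y$ read so far are consistent with $h_\zeta\mid Y\Lambda$.
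The last transition checks that $x\le W-1$ and that the three flags are correct.

The bits of $W-1=2^\beta-\Lambda-2-w_\zeta$ can be generated one at a time from the exponents of its terms.
With Lemma~\ref{lem:array}, all checks therefore take space $O(L)$.
Neither the constant in this bound nor the set of states depends on $\theta$.
A post determines $(x,Y)$ and hence its run, so the programs are unambiguous.
By Lemmas~\ref{lem:program} and~\ref{lem:all}, both sets of posts are buildable.

\textsc{Bands.}
Mix the two sets.
Post $(x',Y')$ attaches to the east of post $(x,Y)$ exactly when $(x',Y')=(x+1,Y)$.
So there is one product for each band, consisting of all its posts.

\textsc{The backbone.}
Take the ruler whose words are the pairs $(Y,y)$ in lexicographic order, with $Y<N/\Lambda$ written in $\Lambda$ bits and $y$ written as a marker.
Its cap is a pixel whose east side has the mark for the pair $(0,\text{bit $y$ of }Y)$, together with the glue $f^*$ if $y=0$.
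These data are regular, with advice marking position $\beta-\log\Lambda$.
So Lemma~\ref{lem:ruler} builds the ruler, which is $\Lambda+1$ pixels wide and $N$ pixels high.
Mix it with the bands.
Each band has a single $f^*$ and fits only where its own number is spelled.
Apart from scraps, the bin has one product, which is the square without its gaps and sockets.

\textsc{Scraps.}
In a last bin add one \emph{plug} for each zone $\zeta$.
This is a scaled single cell with $\omega_\zeta$ on its west side and the west corner glue of scrap $\zeta$ on its east side.
Each socket of zone $\zeta$ receives a plug, and each plug receives a copy of scrap $\zeta$.
The sockets are $h_\zeta$ pixels apart and start at the bottom of the zone, so the copies tile its $w_\zeta\times N/\nu$ gap exactly.
A scrap has only one usable glue, so no assembly contains two backbones.
Every plug and every scrap is used.
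Hence the only product is the solid square.
\qed
\end{proof}

From now on $k$ and $s$ are fixed constants.
Let $P$ be the label polyomino of this square and let $n=(16sN)^2$.
Since $\kappa L\le\beta<2\kappa L$, we have $\log n=\Theta(L)$.

\begin{lemma}
\label{lem:pcfg}
The polyomino $P$ satisfies the hypothesis of Lemma~\ref{lem:count} with a set $C$ of $\Omega(n)$ cells, with $M=O(1)$, and with some $K'=O(\log n)$ in place of $K$.
\end{lemma}

\begin{proof}
A \emph{field} is the rectangle formed by the $2^L\times2^L$ posts that share a value of $\mathbf z$, and it displays $\Pi_{\mathbf z}$.
Consider only the fields with $x<N/2$.
They are complete, have no sockets, and cover half of $P$.
A dot has side $d=16ks$ cells.
Put $K'=17s^2d^2KB^2$, and let $C$ consist of the cells of these fields at distance more than $K'$ from the boundary of their field.
Both sides of a field are at least $2^L$, so $|C|=\Omega(n)$.

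Marks $1,\dots,4$ affect only a $2\times8$ rectangle across each vertical side of a pixel, in rows $1,\dots,8$.
Call the scaled rectangles \emph{patches}, and call all other cells \emph{plain}.
A plain cell of a field has the label of the dot that contains it.
A patch has $16s^2$ cells, and its neighbors are plain cells of the two pixels that it straddles.
No plain cell borders two patches.

Let $S$ be a connected labeled set of $K'$ cells that occurs at a cell of $C$.
The occurrence lies inside one field.
Along any path in it, consecutive plain cells are in equal or adjacent dots.
So the dots containing its plain cells form an edge-connected set.
Every patch that it meets borders one of its plain cells, so it has at least $K'/(17s^2)$ plain cells.
These lie in at least $KB^2$ dots.

Suppose that $S$ occurs at two cells of $C$ whose coordinates, measured from the corners of their fields, are congruent modulo $3Bd$.
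The same cells of $S$ are then plain in both occurrences.
The two sets of dots differ by a vector in $3B\Z^2$ and have the same labels.
By Lemma~\ref{lem:pattern}, the two occurrences are in the same field and at the same place.
So we may take $M=(3Bd)^2$.
\qed
\end{proof}

\begin{theorem}
\label{thm:squares}
Fix $t\ge2$.
For infinitely many $n$ there is a two-label square with $n$ cells whose smallest PCFG has size $\Theta(n/\log n)$, and which is produced by a $\tau=1$ SAS of size $O(\log^{(t)}n)$ with $O(1)$ tile types and glues.
Hence the separation of PCFGs over $\tau=1$ SASs for two-label squares is
\[
\Omega\!\left(\frac{n}{\log n\cdot\log^{(t)}n}\right).
\]
For $t=2$ this holds whenever $n$ is a sufficiently large power of $4$.
\end{theorem}

\begin{proof}
Take $r=t-1$.
Lemmas~\ref{lem:count} and~\ref{lem:pcfg} and Theorem~\ref{thm:upper} give the size of the smallest PCFG.
Lemma~\ref{lem:sas} gives a SAS of size $O(p)$, and $\log n=\Theta(L_r)$ implies $\log^{(r+1)}n=p+O(1)$.
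If $r=1$, then $\beta=\kappa2^p+\delta$ takes every large integer value as $p$ and $\delta$ vary.
\qed
\end{proof}

For $t\ge3$, systems this small cannot cover all large powers of $4$.
The systems of size at most $m$ produce only $2^{O(m\log m)}$ different polyominoes, and for $m=O(\log^{(3)}n)$ this number is $o(\log n)$.

\subsection{General shapes}
\label{sec:general}

When holes are allowed, they can take the place of the second label.

\begin{theorem}
\label{thm:general}
For every fixed $t\ge2$, the separation of PCFGs over $\tau=1$ SASs with $O(1)$ glues for single-label polyominoes is $\Omega(n/(\log n\cdot\log^{(t)}n))$, for infinitely many $n$.
\end{theorem}

\begin{proof}
In the system of Theorem~\ref{thm:squares}, replace each tile type by a single-label assembly inside a $3\times3$ block.
Use the five-cell plus for label $0$ and the eight-cell ring for label $1$.
Both contain the midpoints of the four sides, which we call \emph{ports}, and the glues go on the outer faces of the ports.
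Bonds keep the blocks aligned, and any two replacements in the same block overlap.
So the new system behaves exactly like the old one.
It is larger by $O(1)$ and produces a polyomino with between $5|P|$ and $8|P|$ cells.

A cell that is not a port is a center or a corner, and its presence reveals the label of the original tile.
Ports form isolated dominoes across the sides of blocks.
Let $S$ be a connected set of $36K'$ cells of the new polyomino.
Consecutive non-port cells along a path in $S$ lie in equal or adjacent blocks.
Every domino that meets $S$ borders a non-port cell of $S$, and such a cell borders at most four dominoes.
So $S$ has at least $4K'$ non-port cells.
They lie in at least $K'$ blocks, which form a connected set.

Let $C'$ be the set of non-port cells in the blocks of $C$.
Once the position of the origin within its block is fixed, an occurrence of a given set $S$ at a cell of $C'$ yields an occurrence of one fixed connected labeled set of $K'$ cells at the corresponding cell of $C$.
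By Lemma~\ref{lem:pcfg}, $S$ occurs at no more than $9M$ cells of $C'$.
Lemma~\ref{lem:count} now shows that every PCFG has size $\Omega(n/\log n)$.
\qed
\end{proof}

\section{Conclusion}

For two-label squares and for single-label polyominoes, the separation of PCFGs over SASs is $o(n/\log n)$, and it comes within any fixed iterated logarithm of $n/\log n$.
Our constants, including the number of glues, grow with the number of iterations.
We do not know whether $\Omega(n/(\log n\log^*n))$ can be reached.
The sieve also depends on bins with many products, so it gives no bound for the systems of~\cite{Winslow} in which each bin has a single product.
Finding the separation for those systems, and tightening the bounds of~\cite{Winslow} for SASs over PCFGs, remain open.

\end{document}
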